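# A short proof of the Dugave–Göhmann–Kozlowski theorem on the dressed energy of the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugave, Göhmann and Kozlowski proved bounds on the dressed energy of the massless XXZ chain, the existence and uniqueness of the Fermi rapidity, and its small-field asymptotics. We derive all of this from two short convolution lemmas. A two-sided comparison replaces the finite-interval resolvent kernels. An exact identity at the endpoint of the interval replaces both the matrix Riemann–Hilbert analysis of the original proof and the half-line approximation of later work. The only non-elementary input is Binet's formula for the Gamma function. The proof covers every anisotropy $-1<\Delta<1$ and also gives the companion results on the dressed charge and the root density.

## 1. Introduction

### The theorem

Fix $\Delta=\cos\gamma$ with $0<\gamma<\pi$, a coupling $J>0$ and a field $h>0$. Put

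$$K_\theta(x)=\frac{\coth(x-i\theta)-\coth(x+i\theta)}{2\pi i}=\frac{\sin2\theta}{\pi(\cosh 2x-\cos2\theta)},\qquad K=K_\gamma,\qquad a=K_{\gamma/2},$$

$$p=\frac\pi\gamma,\qquad c=4\pi J\sin\gamma,\qquad h_c=c\,a(0)=4J(1+\cos\gamma),\qquad \sigma=\operatorname{sign}\Big(\frac\pi2-\gamma\Big).$$

For $Q\ge0$ let $I=(-Q,Q)$, and write $f_{\rm in}=f\mathbf 1_I$ and $f_{\rm out}=f-f_{\rm in}$. We have $\|K\|_1=|1-2\gamma/\pi|<1$ (see §2). So for every bounded Borel function $g$ on $\mathbb R$ the equation

$$f=g-K*f_{\rm in}\tag{1}$$

has a unique bounded solution, written $f=Dg$ or $f(x|Q)$. The *dressed charge*, *root density* and *dressed energy* are

$$Z=D1,\qquad \rho=Da,\qquad \varepsilon=D\varepsilon_0=hZ-c\rho,\qquad\text{where }\varepsilon_0=h-ca .$$

Set

$$Z_\infty=\frac{\pi}{2(\pi-\gamma)},\qquad \rho_\infty(x)=\frac1{2\gamma\cosh px},\qquad \tilde\varepsilon=h-c\rho_\infty .$$

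For $h<h_c$, let $Q_0$ be the positive zero of $\varepsilon_0$. Let $\tilde Q$ be the positive zero of $\tilde\varepsilon$, or $0$ if there is none. Finally, let $\Upsilon(Q)$ be $\mathbb C$ with the cuts $[-Q,Q]\pm i\gamma+i\pi\mathbb Z$ removed.

**Theorem 1.** Let $0<\gamma<\pi$.

**(a)** The function $\varepsilon(x|Q)$ is smooth on $\mathbb R\times[0,\infty)$. For each $Q$ it extends to an $i\pi$-periodic meromorphic function on $\Upsilon(Q)$. Its poles are simple and are the points of $\pm i\gamma/2+i\pi\mathbb Z$ in $\Upsilon(Q)$.

**(b)** Let $\gamma\neq\pi/2$. On $\mathbb R$ we have $\sigma\varepsilon<\sigma\tilde\varepsilon$ for all $Q\ge0$. If $h<h_c$ and $0<Q\le Q_0$, then also $\sigma\varepsilon_0<\sigma\varepsilon$.

**(c)** The equation $\varepsilon(Q|Q)=0$ has exactly one solution $Q_F>0$ if $h<h_c$, and no positive solution if $h\ge h_c$. We have $\partial_x\varepsilon(x|Q_F)>0$ for $x>0$. The map $h\mapsto Q_F$ is a smooth decreasing bijection $(0,h_c)\to(0,\infty)$, and

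$$\partial_hQ_F=-\frac{Z(Q_F|Q_F)}{\partial_x\varepsilon(Q_F|Q_F)} .$$

**(d)** We have $\tilde Q<Q_F<Q_0$ if $\gamma<\pi/2$, and $Q_0<Q_F<\tilde Q$ if $\gamma>\pi/2$.

**(e)** As $h\downarrow0$,

$$e^{\pi Q_F/\gamma}=\frac{8\pi J\sin\gamma}{\sqrt\gamma\,h}\Big(1-\frac\gamma\pi\Big)^{\frac{\pi+\gamma}{2\gamma}}\frac{\Gamma(1+p/2)}{\Gamma((1+p)/2)}\,(1+o(1)).$$

This is Theorem 3 of Dugave, Göhmann and Kozlowski [3], where (e) is restricted to $\gamma>\pi/5$. The provisos $h<h_c$ and $Q>0$, and the convention on $\tilde Q$, are missing from the printed statement. They are necessary, and corresponding provisos appear in [6].

### Previous work

In [3], Theorem 1 rests on two earlier theorems about $Z$ and $\rho$. The inequalities come from bounds on two-variable resolvent kernels for $I$ and its complement. The asymptotics come from the solution of a $2\times2$ Riemann–Hilbert problem, imported from [7], followed by separate evaluations of double contour integrals for $Z$ and $\rho$.

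Kozlowski [8] streamlined and extended the resolvent bounds. Faulmann, Göhmann and Kozlowski [6] reproved (a)–(d) for $\gamma<\pi/2$ and completed the existence argument for all $h<h_c$. Both papers work with the finite-interval resolvent kernel.

For large $Q$, the most elementary earlier treatment I know is by Duminil-Copin, Kozlowski, Krachun, Manolescu and Tikhonovskaia [4, Proposition 25]. They construct the solution of a half-line equation and prove that it approximates $\rho$ near the endpoints. Their method also reaches small $\gamma$. Explicit constants then require solving the half-line equation by the Wiener–Hopf method; see [5, §24]. To get (e) this way, one also needs the limit of $Z(Q|Q)$.

### What is new

The main simplification is in (e). We apply an exact finite-$Q$ identity (Lemma 3) directly to $\varepsilon$. At $Q=Q_F$ its left side vanishes and its remainder is visibly $o(h)$. There is no limiting equation to construct, solve or compare with, and no separate asymptotic analysis of $Z$ or $\rho$.

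The inequalities, in both regimes, all follow from one statement (Lemma 2): a dressed function lies between its values at $Q=0$ and $Q=\infty$ whenever both are positive. No finite-interval resolvent kernel is introduced.

Several ingredients are known:

- The complementary equation (5) and the product formula (4) are due to Yang and Yang [10].
- Positivity on odd functions, and differentiation at a zero of $\varepsilon(Q|Q)$, are used in [3, 6].
- Splitting a logarithm into one-sided parts is the classical Wiener–Hopf idea, in the convolution-algebra setting of Krein [9]. Applying the factors to a finite interval goes back at least to Baxter [2].

Sections 2–4 contain the whole proof of Theorem 1. Section 5 derives the other principal results of [3] from the same lemmas, sharpening two of them and correcting one error term.

At $\gamma=\pi/2$ we have $K=0$, $Z=1$ and $\rho=1/(\pi\cosh2x)$, and all applicable assertions are immediate. **In the proofs we assume $\gamma\ne\pi/2$.**

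## 2. The kernels

Write $\hat f(k)=\int e^{ikx}f(x)\,dx$, and let $\delta$ be the unit mass at $0$. The convolution of a finite measure with a bounded Borel function is defined at every point, and is associative by Fubini's theorem.

We use one standard Fourier transform. For $|u|<v$,

$$P_{u,v}(x)=\frac1{2v}\,\frac{\sin(\pi u/v)}{\cosh(\pi x/v)+\cos(\pi u/v)},\qquad \hat P_{u,v}(k)=\frac{\sinh uk}{\sinh vk}.\tag{2}$$

(By scaling, it suffices to treat $K_\theta=P_{\pi/2-\theta,\pi/2}$ with $0<\theta<\pi$. The two residues in $0<\operatorname{Im}x<\pi$ give $(1-e^{-\pi k})\hat K_\theta=e^{-\theta k}-e^{-(\pi-\theta)k}$.)

The function $P_{u,v}$ has constant sign and integral $u/v$. Also $\rho_\infty=P_{\gamma/2,\gamma}$, so

$$\hat\rho_\infty(k)=\frac1{2\cosh(\gamma k/2)},\qquad 1+\hat K(k)=\frac{2\cosh(\gamma k/2)\sinh((\pi-\gamma)k/2)}{\sinh(\pi k/2)} .$$

Define $R=-\sum_{n\ge1}(-K)^{*n}$. The series converges uniformly and in $L^1$, and $(\delta-R)*(\delta+K)=\delta$. Put

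$$g_\infty=(\delta-R)*g .$$

For $g=1,\ a,\ K$ this gives $g_\infty=Z_\infty,\ \rho_\infty,\ R$ respectively.

Call a function a *bell* if it is positive, even, integrable and strictly decreasing on $[0,\infty)$. Thus $P_{u,v}$ is a bell for $0<u<v$, and so are $a$, $\rho_\infty$ and $\sigma K$.

Let $B$ be a bell, and let $f$ be bounded, odd and nonnegative on $(0,\infty)$. Then $B*f$ is odd, and

$$(B*f)(x)=\int_0^\infty\big[B(x-y)-B(x+y)\big]f(y)\,dy\ \ge0\qquad(x>0),\tag{3}$$

with strict inequality unless $f=0$ almost everywhere. Taking $f=-P_{u,v}'$ shows that $B*P_{u,v}$ is a bell for $0<u<v$, a case of a classical observation of Wintner.

It follows that **$\sigma R$ is a bell**. If $\sigma=-1$, then $-R=\sum_{n\geq1}(-K)^{*n}$ is a sum of bells. If $\sigma=1$, comparing Fourier transforms gives

$$R=\rho_\infty*P_{\pi/2-\gamma,\,(\pi-\gamma)/2},\qquad \|R\|_1=1-Z_\infty<1 .\tag{4}$$

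Finally, write (1) as $(\delta+K)*f_{\rm in}+f_{\rm out}=g$ and convolve with $\delta-R$. This gives the complementary equation

$$f=g_\infty+R*f_{\rm out}.\tag{5}$$

## 3. Two lemmas

**Lemma 2 (comparison).** Let $X=\mathbb R$, or let $g$ be odd and $X=(0,\infty)$. Suppose that $g>0$ and $g_\infty>0$ on $X$. Then $f=Dg$ satisfies

$$f>0,\qquad \sigma g_\infty<\sigma f\le\sigma g\qquad\text{on }X.$$

The last inequality is strict if $Q>0$.

*Proof.* Solve for $f$ by iterating (1) if $\sigma=-1$, and by iterating (5) if $\sigma=1$. The kernel being iterated, $-K$ or $R$, is a bell of integral less than $1$, so the series converges. On $X$ its first term is positive and its other terms are nonnegative; in the odd case all terms are odd and we use (3). Hence $f>0$ on $X$.

Since $\sigma R$ and $\sigma K$ are bells, $f-g_\infty=R*f_{\rm out}$ has sign $\sigma$ on $X$, and so does $g-f=K*f_{\rm in}$ when $Q>0$. ∎

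For the second lemma, define the even integrable function

$$L=-\sum_{n\ge1}\frac{(-K)^{*n}}{n},\qquad\text{so that }\hat L=\log(1+\hat K).$$

With $\exp_*F=\delta+\sum_{n\ge1}F^{*n}/n!$, set

$$\mu=\exp_*\big(L\mathbf 1_{x<0}\big),\qquad \nu=\exp_*\big(-L\mathbf 1_{x>0}\big).$$

These finite measures depend only on $\gamma$. Each is $\delta$ plus an integrable function. The measure $\mu$ is supported on $(-\infty,0]$ and $\nu$ on $[0,\infty)$. Since $\delta-R=\exp_*(-L)$, we have

$$\mu*(\delta-R)=\nu.\tag{6}$$

**Lemma 3 (endpoint identity).** For $Q>0$ and $f=Dg$,

$$f(Q)=(\mu*g_\infty)(Q)-\int_{[2Q,\infty)}f(Q-t)\,\nu(dt).$$

The last term is at most $\tau(Q)\sup|f_{\rm out}|$ in absolute value, where $\tau(Q)=|\nu|([2Q,\infty))$ tends to $0$ as $Q\to\infty$.

*Proof.* Equation (5) says $f_{\rm in}+(\delta-R)*f_{\rm out}=g_\infty$. Convolving with $\mu$ and using (6) gives

$$\mu*f_{\rm in}+\nu*f_{\rm out}=\mu*g_\infty .$$

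Evaluate at $Q$. The first term vanishes, because $f_{\rm in}(Q-t)=0$ for $t\le0$. In the second term, $f_{\rm out}(Q-t)=0$ for $0<t<2Q$, and the unit atom of $\nu$ at $0$ contributes $f(Q)$. ∎

## 4. Proof of Theorem 1

### (a) Regularity

Let $g$ be smooth and bounded. The function $u_Q(t)=f(Qt|Q)$ solves $(1+T_Q)u_Q=g(Q\,\cdot)$ in $C[-1,1]$, where $T_Q$ has kernel $QK(Q(t-s))$. This operator is smooth in $Q$, including at $Q=0$, and has norm at most $\|K\|_1<1$. So $u_Q$ is smooth in $Q$, and

$$f(x|Q)=g(x)-Q\int_{-1}^1K(x-Qs)\,u_Q(s)\,ds$$

is jointly smooth. The integral is $i\pi$-periodic and holomorphic for $x\in\Upsilon(Q)$. For $g=\varepsilon_0$, the poles of $f$ are therefore those of $a$. This proves (a).

If $g$ is also even, then $f$ is even by uniqueness. If moreover $g'$ is bounded, differentiating (1), with an integration by parts for $\partial_x$, gives

$$\begin{aligned}\partial_xf&=Dg'+f(Q|Q)\,D\big[K(\cdot-Q)-K(\cdot+Q)\big],\\ \partial_Qf&=-f(Q|Q)\,D\big[K(\cdot-Q)+K(\cdot+Q)\big].\end{aligned}\tag{7}$$

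### (b) Bounds

Lemma 2 with $g=1$ and $g=a$ gives

$$\sigma Z_\infty<\sigma Z\le\sigma,\qquad \sigma\rho_\infty<\sigma\rho\le\sigma a,\tag{8}$$

with all inequalities strict for $Q>0$. Hence $\tilde\varepsilon-\varepsilon=h(1-Z)+c(\rho-\rho_\infty)$ has sign $\sigma$.

If $0<Q\le Q_0$, then $\psi=-(\varepsilon_0)_{\rm in}$ is positive on $I$. By (1), $\sigma(\varepsilon-\varepsilon_0)=Dg$ with $g=\sigma K*\psi$. Both $g$ and $g_\infty=\sigma R*\psi$ are positive, so $Dg>0$ by Lemma 2.

### (c) The Fermi rapidity

Write

$$\varepsilon(Q|Q)=\big(h-H(Q)\big)Z(Q|Q),\qquad H(Q)=\frac{c\,\rho(Q|Q)}{Z(Q|Q)} .\tag{9}$$

By (8), $Z>1/2$ and $0<\rho\le\max(a,\rho_\infty)$. So $H$ is smooth and positive, with $H(0)=h_c$ and $H(Q)\to0$ as $Q\to\infty$.

Fix $Q>0$ and choose $h=H(Q)$. Then $\varepsilon(Q|Q)=0$, so (7) reduces to

$$\partial_Q\varepsilon=0,\qquad \partial_x\varepsilon=D(-ca').$$

Both $-ca'$ and $(-ca')_\infty=-c\rho_\infty'$ are odd and positive on $(0,\infty)$. Lemma 2 gives $\partial_x\varepsilon>0$ there. Differentiating (9) with $h$ held fixed now yields

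$$H'(Q)=-\frac{\partial_x\varepsilon(Q|Q)}{Z(Q|Q)}<0 .$$

Thus $H$ is a decreasing diffeomorphism $(0,\infty)\to(0,h_c)$, and $Q_F=H^{-1}(h)$. This proves (c).

By (1), $\varepsilon(x|Q)\to h$ as $|x|\to\infty$. The monotonicity just proved therefore shows that, at $Q=Q_F$,

$$\varepsilon<0\ \text{ on }I,\qquad 0\le\varepsilon_{\rm out}<h.\tag{10}$$

### (d) Location of the Fermi rapidity

Take $Q=Q_F$. By (b), $\tilde\varepsilon(Q_F)$ has sign $\sigma$. By (1) and (10), $\varepsilon_0(Q_F)=(K*\varepsilon_{\rm in})(Q_F)$ has sign $-\sigma$. Both $\tilde\varepsilon$ and $\varepsilon_0$ increase strictly to $h$ on $[0,\infty)$, and (d) follows.

### (e) Small fields

The Laplace transform turns convolution into multiplication, and $L$ is even. So for $s\ge0$,

$$M(s):=\int e^{st}\mu(dt)=\exp\Big(\frac12\int_{\mathbb R}e^{-s|t|}L(t)\,dt\Big).$$

In particular $M(0)=(1+\hat K(0))^{1/2}=Z_\infty^{-1/2}$. Since $\rho_\infty(x)=\gamma^{-1}e^{-px}+O(e^{-3px})$ for $x\ge0$, we obtain

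$$\mu*Z_\infty=\sqrt{Z_\infty},\qquad(\mu*\rho_\infty)(Q)=Ae^{-pQ}+O(e^{-3pQ}),\qquad A:=\frac{M(p)}\gamma>0 .$$

Apply Lemma 3 to $f=\varepsilon$ at $Q=Q_F$. Here $g_\infty=hZ_\infty-c\rho_\infty$ and $f(Q)=0$, and $|f_{\rm out}|\le h$ by (10). Therefore

$$h\sqrt{Z_\infty}\,\big(1+O(\tau(Q_F))\big)=cA\,e^{-pQ_F}\big(1+O(e^{-2pQ_F})\big).\tag{11}$$

As $h\downarrow0$ we have $Q_F\to\infty$ by (c), so $h\,e^{pQ_F}\to cA/\sqrt{Z_\infty}$.

It remains to evaluate $M(p)$. By Parseval's formula,

$$\log M(p)=\frac1\pi\int_0^\infty\frac{p\,\log(1+\hat K(k))}{p^2+k^2}\,dk,\qquad 1+\hat K(k)=\frac{(1-e^{-2\gamma k})(1-e^{-(\pi-\gamma)k})}{(1-e^{-\gamma k})(1-e^{-\pi k})}.$$

Binet's formula for the remainder in Stirling's approximation [1, Ch. 5, §2.5] states that, for $z>0$,

$$\frac1\pi\int_0^\infty\frac{z\log(1-e^{-2\pi t})}{z^2+t^2}\,dt=-\log G(z),\qquad G(z)=\frac{\Gamma(z+1)}{\sqrt{2\pi z}\,(z/e)^z}.$$

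After the substitution $k=2\pi t/b$, a factor $1-e^{-bk}$ thus contributes $1/G(bp/2\pi)$ to $M(p)$. Using $G(1/2)/G(1)=\sqrt{\pi/e}$, we get

$$A=\frac1\gamma\,\frac{G(1/2)\,G(p/2)}{G(1)\,G((p-1)/2)}=\sqrt{\frac2\gamma}\,\Big(1-\frac\gamma\pi\Big)^{p/2}\frac{\Gamma(1+p/2)}{\Gamma((1+p)/2)} .\tag{12}$$

Since $Z_\infty^{-1/2}=\sqrt{2(1-\gamma/\pi)}$, the limit $cA/\sqrt{Z_\infty}$ is the constant in (e). This completes the proof of Theorem 1. ∎

## 5. The companion results

The next theorem covers Theorems 1 and 2 of [3], and the proposition there about the line $\mathbb R-i\gamma$. Put

$$\kappa=\min\Big\{\frac\pi\gamma,\frac{2\pi}{\pi-\gamma}\Big\},\qquad \eta(Q)=\begin{cases}e^{-2\kappa Q},&\gamma\ne\pi/3,\\ Q\,e^{-2\kappa Q},&\gamma=\pi/3.\end{cases}$$

**Theorem 4.**

**(i)** The functions $Z$ and $\rho$ are even in $x$ and smooth in $(x,Q)$. Both $Z$ and $\rho-a$ extend to $i\pi$-periodic holomorphic functions on $\Upsilon(Q)$. If $Q>0$ and $\gamma\ne\pi/2$, then (8) holds with strict inequalities, and $\sigma\,\partial_xZ>0$ for $x>0$.

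**(ii)** For every $\gamma\in(0,\pi)$, with $A$ given by (12), as $Q\to\infty$,

$$Z(Q|Q)=\sqrt{Z_\infty}+O(\eta(Q)),\qquad \rho(Q|Q)=Ae^{-pQ}\big(1+O(\eta(Q))\big).$$

The $o(1)$ in Theorem 1(e) is $O(\eta(Q_F))$.

**(iii)** For each $m\in[0,1/2)$ there is a unique $Q_m\in[0,\infty)$ with $\int_{-Q_m}^{Q_m}\rho(x|Q_m)\,dx=m$. It is smooth and increasing in $m$, tends to $\infty$ as $m\uparrow1/2$, and satisfies

$$\partial_mQ_m=\big(2\rho(Q_m|Q_m)Z(Q_m|Q_m)\big)^{-1}.$$

**(iv)** If $\gamma<\pi/2$ and $0<h<h_c$, then $\operatorname{Re}\varepsilon(x-i\gamma+i0\,|\,Q_F)>h/2$ for all real $x$.

In [3] the density asymptotics are stated for $\gamma>\pi/5$, with the larger absolute error $O(e^{-2\kappa Q})$, and (iv) is stated with $h/4$. The value $m=1/2$, included there, corresponds to $Q_m=\infty$.

*Proof.* **(i)** Only the monotonicity of $Z$ was not proved in §4. By (7), $\sigma\,\partial_xZ=Z(Q|Q)\,Dg$, where

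$$g=\sigma\big[K(\cdot-Q)-K(\cdot+Q)\big],\qquad g_\infty=\sigma\big[R(\cdot-Q)-R(\cdot+Q)\big].$$

Both are odd and positive on $(0,\infty)$, because $\sigma K$ and $\sigma R$ are bells. Apply Lemma 2.

**(ii)** By (6), $\nu$ has density $-\mu*R$ on $(0,\infty)$. Since $\mu$ is supported on $(-\infty,0]$,

$$\tau(Q)\le|\mu|(\mathbb R)\int_{2Q}^\infty|R(x)|\,dx .$$

If $\sigma=1$, the two factors in (4) decay exponentially at rates $\pi/\gamma$ and $2\pi/(\pi-\gamma)$. So $R(x)=O(e^{-\kappa|x|})$, with an extra factor $1+|x|$ when the rates coincide, which happens at $\gamma=\pi/3$.

If $\sigma=-1$, then $|K|\le Ca$ for some constant $C$, and $\delta-R$ is a positive measure. So $|R|=(\delta-R)*|K|\le C\rho_\infty$.

In both cases $\tau=O(\eta)$. Lemma 3 with $g=1$, together with (8), gives the formula for $Z(Q|Q)$. Since $\kappa\le p$, equation (11) gives

$$H(Q)=\frac{cA}{\sqrt{Z_\infty}}\,e^{-pQ}\big(1+O(\eta(Q))\big).$$

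This is the stated rate in Theorem 1(e). The formula for $\rho$ follows from $c\rho(Q|Q)=H(Q)Z(Q|Q)$.

**(iii)** Multiply (1) by $Z$ and integrate over $I$. Since $K$ is even and $Z+K*Z_{\rm in}=1$, we get $\int_IDg=\int_IZg$. So by (7), the function $N(Q)=\int_I\rho$ satisfies

$$N'(Q)=2\rho(Q|Q)\big[1-(K*Z_{\rm in})(Q)\big]=2\rho(Q|Q)Z(Q|Q)>0 .$$

Clearly $N(0)=0$. By (5) and (8), $Z\to Z_\infty$ pointwise and boundedly as $Q\to\infty$. Hence

$$N(Q)=\int_IZa\ \longrightarrow\ Z_\infty\Big(1-\frac\gamma\pi\Big)=\frac12 .$$

Take $Q_m=N^{-1}(m)$.

**(iv)** Let $Q=Q_F$, $\phi=-\varepsilon_{\rm in}$ and $w=h-\varepsilon_{\rm out}$. By (10) and (1),

$$\phi\ge0,\qquad 0<w\le h,\qquad w=ca-(\delta+K)*\phi .$$

The function $\phi$ is Lipschitz and compactly supported, so the boundary value of $\varepsilon=h-ca+K*\phi$ on $\mathbb R-i\gamma$ exists. Call its real part $\omega$.

The definition of $K_\theta$ gives $K_{-\theta}=-K_\theta$ and $2\operatorname{Re}K_\theta(x-iy)=K_{\theta+y}(x)+K_{\theta-y}(x)$. As $y\uparrow\gamma$, the kernel $K_{\gamma-y}$ is an approximate identity. Therefore

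$$\omega=h+\tfrac c2\big(a-K_{3\gamma/2}\big)+\tfrac12\big(\phi+K_{2\gamma}*\phi\big).$$

Let $S=P_{(\pi-3\gamma)/2,\,(\pi-\gamma)/2}$. Since $|\pi-3\gamma|<\pi-\gamma$, this is well defined and $\|S\|_1<1$. By (2),

$$S*a=K_{3\gamma/2},\qquad S*(\delta+K)=K+K_{2\gamma}.$$

Hence $w-S*w=c(a-K_{3\gamma/2})-\phi+K_{2\gamma}*\phi$, and

$$\omega=h+\phi+\tfrac12\,(w-S*w)>h-\tfrac h2\|S\|_1>\tfrac h2 .\qquad∎$$

**Remark (the factor $Q$ at $\gamma=\pi/3$ is necessary).** Theorem 1 of [3] states the error $O(e^{-2\kappa Q})$ for $z(Q)=Z(Q|Q)$ at every $\gamma$, although its proof ends with $O(Qe^{-2\kappa Q})$. Part (ii) proves the stated error for all $\gamma\neq\pi/3$. At $\gamma=\pi/3$, where $\kappa=3$, it is false.

Indeed, (4) then reads $R=\rho_\infty*\rho_\infty$, so $R(x)\ge C_1xe^{-3x}$ for $x>0$, with $C_1>0$. By (7), Lemma 2 and $z>1/2$,

$$z'(Q)=-2z(Q)\,D\big[K(\cdot+Q)\big](Q)<-R(2Q).$$

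Integrating from $Q$ to $\infty$ gives $z(Q)-\sqrt{Z_\infty}\ge C_2\,Qe^{-6Q}$ with $C_2>0$.

## References

1. L. V. Ahlfors, *Complex Analysis*, 3rd ed., McGraw-Hill, 1979.
2. G. Baxter, A norm inequality for a "finite-section" Wiener–Hopf equation, *Illinois J. Math.* **7** (1963), 97–103.
3. M. Dugave, F. Göhmann, K. K. Kozlowski, Functions characterizing the ground state of the XXZ spin-1/2 chain in the thermodynamic limit, *SIGMA* **10** (2014), 043; arXiv:1311.6959.
4. H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu, T. Tikhonovskaia, On the six-vertex model's free energy, arXiv:2012.11675.
5. H. Duminil-Copin, K. K. Kozlowski, P. Lammers, I. Manolescu, Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$, arXiv:2603.06268.
6. S. Faulmann, F. Göhmann, K. K. Kozlowski, Dressed energy of the XXZ chain in the complex plane, arXiv:2106.06732.
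7. N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, V. Terras, Riemann–Hilbert approach to a generalised sine kernel and applications, *Comm. Math. Phys.* **291** (2009), 691–761.
8. K. K. Kozlowski, On condensation properties of Bethe roots associated with the XXZ chain, arXiv:1508.05741.
9. M. G. Krein, Integral equations on a half-line with kernel depending upon the difference of the arguments, *Uspekhi Mat. Nauk* **13** (1958), no. 5, 3–120.
10. C. N. Yang, C. P. Yang, One-dimensional chain of anisotropic spin-spin interactions. II, *Phys. Rev.* **150** (1966), 327–339.
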